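\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\be}{\mathsf{o}}
\newcommand{\en}{\mathsf{t}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{Growth of convolution algebras by restriction to balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nekrashevych's theorem that the growth of the
convolution algebra of an \'etale groupoid is at most the growth of
its Cayley graphs times their complexity. The proof consists in
restricting functions to one ball of each isomorphism type. It uses no
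topology, and applies to any finite set of bisections of an abstract
groupoid.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Convolution algebras of \'etale groupoids
(see~\cite{steinberg}) turn dynamical systems into rings.
V.~Nekrashevych used them in~\cite{nek:growth} to construct, over
every field, finitely generated simple algebras of quadratic growth
and of any Gelfand-Kirillov dimension $d\ge 2$. His construction has
since been used to realize many other growth types,
see~\cite{greenfeld,gmz}.

The growth of these algebras is controlled by two functions. A finite
set $\cS$ of bisections of a groupoid $\G$ determines a rooted labeled
Cayley graph at every unit. The \emph{growth}
$\overline\gamma(n,\cS)$ is the largest number of vertices in a ball
of radius $n$ around a root, and the \emph{complexity} $\delta(n,\cS)$
is the number of isomorphism types of such balls. The main theorem
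of~\cite{nek:growth} (Theorem~1.1 there, proved as Theorem~4.2) is the
following. Here and below $\Bbbk$ is an arbitrary field.

\begin{theorem}[Nekrashevych]
\label{th:main}
Suppose that $\G$ is an \'etale groupoid, not necessarily Hausdorff,
whose unit space is compact and totally disconnected, and that $\cS$
is a finite set of open compact bisections whose union generates $\G$.
If $V\subset\Bbbk[\G]$ is spanned by the characteristic functions
$1_S$, $S\in\cS$, then for all $n\ge 1$
\[\dim V^n\le\overline\gamma(n,\cS)\,\delta(n,\cS).\]
\end{theorem}

The proof in~\cite{nek:growth} constructs a small family of elements
of $\Bbbk[\G]$ whose span contains $V^n$. To do so, it attaches to each
unit a clopen set recording which products of bisections are defined
there, and an open subset on which the coincidences between these
products persist. The resulting cover is refined to a clopen partition
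by means of the Shrinking Lemma. Finally, every product is cut along
the partition, and the pieces are counted.

We look instead for a small set of \emph{points} on which the
functions in $V^n$ are determined. One ball of each isomorphism type
is such a set, and the theorem follows by counting its points. None of
the auxiliary sets, covers, or partitions is needed. The whole proof
is that of Theorem~\ref{th:growth} below, and relies only on the
definitions.

The ingredients are not new. Reading products of bisections as paths
in Cayley graphs is part of the original proof, and the estimate on a
single fiber is~\cite[Proposition~4.8]{nek:growth}. L.~Bartholdi,
V.~Nekrashevych, and T.~Zheng~\cite[Section~2.1]{bnz} describe group
elements by ``portraits'' made of balls with two marked vertices, and
bound the number of such balls by the same product of growth and
complexity. What we add is the observation that evaluation at the
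marked vertices replaces the topological part of the original proof.
The estimate is also treated in the survey~\cite[Theorem~3.12]{nek:survey},
which follows~\cite{nek:growth} on this subject. We have not been able
to consult the proof printed there, so the comparison above refers
to~\cite{nek:growth}.

Since no topology is required, the estimate applies directly to
algebras of infinite matrices. We use this to recover the principal
application, \cite[Theorem~1.2]{nek:growth}. Let $w:\Z\arr X$ be a
sequence over a finite alphabet, and let $p_w(n)$ count its distinct
subwords of length $n$, with $p_w(0)=1$. Call $w$ \emph{minimal} if
each of its subwords occurs in it with bounded gaps in both
directions, and \emph{non-periodic} if no non-zero translation of $\Z$
preserves it. Consider the operators on a vector space with basis
$(e_j)_{j\in\Z}$ given by
\[Te_j=e_{j+1},\qquad
D_ae_j=\begin{cases}e_j & \text{if $w(j)=a$,}\\ 0 &
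\text{otherwise,}\end{cases}\qquad a\in X,\]
and let $\A_w$ be the $\Bbbk$-algebra generated by $T$, $T^{-1}$, and
all $D_a$.

\begin{theorem}[Nekrashevych]
\label{th:words}
The span $W$ of $1$ and the elements $TD_a$, $D_aT^{-1}$, $a\in X$,
generates $\A_w$, and for all $n\ge 1$
\[\sum_{k=0}^np_w(k)\le\dim W^n\le(2n+1)\,p_w(2n).\]
In particular, the growth of $\A_w$ is equivalent to $np_w(n)$. If $w$
is minimal and non-periodic, then $\A_w$ is simple.
\end{theorem}

\section{Groupoids and their Cayley graphs}

\subsection{Bisections}

We keep the notation of~\cite{nek:growth}. For a groupoid $\G$, the
set of units is $\G^{(0)}$, the origin and the target of $g\in\G$ are
$\be(g)=g^{-1}g$ and $\en(g)=gg^{-1}$, and $\G_x=\be^{-1}(x)$. A
product $gh$ exists exactly when $\be(g)=\en(h)$.

By a \emph{bisection} we mean any subset of $\G$ on which both $\be$
and $\en$ are injective. The open compact bisections of an \'etale
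groupoid are examples. Products and inverses of bisections are
bisections, and we let the empty product be $\G^{(0)}$.

\subsection{Growth and complexity}

Fix a finite set $\cS$ of bisections. The \emph{Cayley graph}
$\G(x,\cS)$ of a unit $x$ has vertex set $\G_x$ and root $x$. It has
an arrow labeled by $S\in\cS$ from $h$ to $sh$ whenever $s\in S$ and
$sh$ is defined. Paths may traverse an arrow labeled by $S$ backwards,
and such a step is given the label $S^{-1}$.

A factorization $g=s_1s_2\cdots s_k$ with $s_i\in S_i$ is the same
thing as a path $\be(g),\ s_k,\ s_{k-1}s_k,\ \ldots,\ g$ with labels
$S_k,\ldots,S_1$. Thus, for $k\ge 0$ and $S_i\in\cS\cup\cS^{-1}$,
\begin{equation}
\label{eq:path}
g\in S_1S_2\cdots S_k\iff
\begin{array}{l}
\text{a path with labels $S_k,\ldots,S_1$ leads}\\
\text{from the root to $g$ in $\G(\be(g),\cS)$.}
\end{array}
\end{equation}

Let $B(x,n)$ be the rooted labeled subgraph of $\G(x,\cS)$ induced on
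the vertices at distance at most $n$ from the root, and let $|B(x,n)|$
be its number of vertices.

\begin{defi}
The \emph{growth} of $\cS$ is
$\overline\gamma(n,\cS)=\max_{x\in\G^{(0)}}|B(x,n)|$. The
\emph{complexity} $\delta(n,\cS)$ is the number of classes of the
relation $x\sim_n y$, meaning that $B(x,n)$ and $B(y,n)$ are
isomorphic as rooted oriented labeled graphs.
\end{defi}

Both numbers are finite, because every vertex has at most one incoming
and one outgoing arrow with a given label.

\section{Convolution algebras}

\subsection{Definitions}

Characteristic functions of bisections span a space of functions
$\G\arr\Bbbk$, which is an algebra under the convolution
\[(f_1f_2)(g)=\sum_{g_1g_2=g}f_1(g_1)f_2(g_2).\]
Indeed, if $F_1,F_2$ are bisections, then an element of $F_1F_2$ has
only one factorization $g_1g_2$ with $g_i\in F_i$, so that
$1_{F_1}1_{F_2}=1_{F_1F_2}$. The unit of this algebra is
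$1=1_{\G^{(0)}}$.

For $\G$ as in Theorem~\ref{th:main}, the \emph{convolution algebra}
$\Bbbk[\G]$ is the subalgebra spanned by the characteristic functions
of open compact bisections. Its elements are therefore functions on
$\G$, whether or not $\G$ is Hausdorff. For a subspace $W$ of an
algebra, $W^n$ is the span of all products of $n$ elements of $W$.

\subsection{Growth of $\Bbbk[\G]$}

The next statement contains Theorem~\ref{th:main}, since $V\subset W$.

\begin{theorem}
\label{th:growth}
Let $\cS$ be a finite set of bisections of a groupoid $\G$, and let $W$
be the span of $1$ and the functions $1_S$, $S\in\cS\cup\cS^{-1}$. Let
$x_1,\ldots,x_m$ be representatives of the $\sim_n$-classes. Then a
function $f\in W^n$ is determined by its values on the balls
$B(x_1,n),\ldots,B(x_m,n)$. Consequently,
\[\dim W^n\le\sum_{i=1}^m|B(x_i,n)|\le
\overline\gamma(n,\cS)\,\delta(n,\cS).\]
\end{theorem}

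\begin{proof}
The space $W^n$ is spanned by the functions $1_F$, where $F$ is a
product of at most $n$ elements of $\cS\cup\cS^{-1}$. A path of length
at most $n$ starting at the root $x$ stays inside $B(x,n)$. Hence,
by~\eqref{eq:path}, the following two statements hold for each of the
functions $f=1_F$, and by linearity for all $f\in W^n$:
\begin{enumerate}
\item[(a)] $f(g)=0$ if $g\in\G_x$ lies outside $B(x,n)$;
\item[(b)] $f(g)=f(\phi(g))$ if $g\in B(x,n)$ and
$\phi:B(x,n)\arr B(y,n)$ is an isomorphism.
\end{enumerate}
For every unit $x$, the ball $B(x,n)$ is isomorphic to one of the balls
$B(x_i,n)$. So, by (a) and (b), a function $f\in W^n$ that vanishes on
all $B(x_i,n)$ vanishes on every $\G_x$, i.e., is zero. Thus
restriction to these balls is an injective linear map from $W^n$ to a
space of dimension $\sum_i|B(x_i,n)|$.
\end{proof}

\begin{remark}
The introduction of~\cite{nek:growth} also describes $x\sim_n y$ in
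terms of products: for all products $F,F'$ of at most $n$ elements of
$\cS\cup\cS^{-1}$, the elements $Fx$ and $F'x$ are defined and equal
if and only if $Fy$ and $F'y$ are. This condition ignores arrows
joining two vertices at distance exactly $n$ from the root, so it may
have fewer classes. The proof above covers it as well. The rule
$\phi(Fx)=Fy$ defines a bijection between the vertex sets of the balls
such that $g\in F$ if and only if $\phi(g)\in F$, and this gives (b).
\end{remark}

\subsection{Examples}

\subsubsection{Groups and groupoids of germs}

\begin{examp}
If $\G$ is a group and $\cS$ consists of singletons, then
$\delta(n,\cS)=1$ and the ball of radius $n$ is a basis of $W^n$. Both
inequalities of Theorem~\ref{th:growth} are then equalities.
\end{examp}

\begin{examp}
Let $\G$ be the groupoid of germs of the Grigorchuk group acting on
one-sided binary sequences, and let $\cS$ consist of the bisections
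given by its standard generators $a,b,c,d$. At $111\ldots$ all four
generators have non-trivial germs, while at any other point one of
$b,c,d$ has a trivial germ. The $\sim_1$-class of $111\ldots$ is
therefore a single non-isolated point. So one cannot simply cut
bisections along the $\sim_n$-classes and remain inside $\Bbbk[\G]$,
which explains the need for an auxiliary partition
in~\cite{nek:growth}. In our proof this class contributes one ball,
like any other.
\end{examp}

\subsubsection{Sequences}

The upper bound in Theorem~\ref{th:words} is a special case of
Theorem~\ref{th:growth}. We include the rest of the proof for
completeness. The lower bound is argued as
in~\cite[Proposition~4.5]{nek:growth}, and the proof of simplicity is
the standard one (see~\cite{bcfs}
and~\cite[Proposition~4.1]{nek:growth}) written for matrices.

\begin{proof}[Proof of Theorem~\ref{th:words}]
We may assume that every letter of $X$ occurs in $w$. The space $W$
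generates $\A_w$, since $T=\sum_aTD_a$, $T^{-1}=\sum_aD_aT^{-1}$, and
$D_a=(D_aT^{-1})(TD_a)$.

Take the groupoid $\G=\Z\times\Z$ with the product $(i,j)(j,k)=(i,k)$.
Functions on $\G$ are matrices, and convolution is matrix
multiplication. For the bisections $S_a=\{(j+1,j)\;:\;w(j)=a\}$ we have
$1_{S_a}=TD_a$ and $1_{S_a^{-1}}=D_aT^{-1}$. The ball of radius $n$ at
the unit $(j,j)$ is a chain of $2n+1$ vertices whose arrows spell
$w(j-n)\ldots w(j+n-1)$. Theorem~\ref{th:growth} gives
$\dim W^n\le(2n+1)p_w(2n)$.

For a subword $a_1\ldots a_k$ of $w$, the product
$S_{a_k}\cdots S_{a_1}$ is the set of pairs $(j+k,j)$ such that this
subword occurs starting at $j$. These sets are non-empty and pairwise
disjoint, so their characteristic functions are linearly independent.
As $p_w$ is non-decreasing, we get
\[\dim W^n\ge\sum_{k=0}^np_w(k)\ge\frac n2\,p_w(\lceil n/2\rceil).\]

Suppose now that $w$ is minimal and non-periodic, and let $J$ be a
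non-zero ideal of $\A_w$. Multiplying a non-zero element of $J$ by a
power of $T$, we find $f\in J$ with a diagonal entry $c=f(j,j)\ne 0$.
Choose $r\ge 1$ with $f\in W^r$. Since $w$ is non-periodic, there is a
finite interval $I\supset[j-r,j+r]$ of integers that contains, for each
$k=1,\ldots,r$, two positions at distance $k$ carrying different
letters. Put
\[P=\prod_{i\in I}T^{j-i}D_{w(i)}T^{i-j}\in\A_w.\]
This is the diagonal matrix with ones exactly on the set
\[M=\{m\in\Z\;:\;w(m+i-j)=w(i)\text{ for all $i\in I$}\}.\]
Two elements of $M$ cannot differ by $k\in\{1,\ldots,r\}$, since then
$w|_I$ would have period $k$. By (a) from the proof of
Theorem~\ref{th:growth}, we have $f(m,m')=0$ for distinct $m,m'\in M$,
and by (b), $f(m,m)=c$ for $m\in M$. Hence $PfP=cP$, and $P\in J$.

By minimality, there is $R$ such that every integer lies within
distance $R$ of $M$. Then $\prod_{|k|\le R}(1-T^kPT^{-k})=0$. This
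product is congruent to $1$ modulo $J$, so $1\in J$.
\end{proof}

\begin{examp}
A Sturmian sequence $w$ is minimal and non-periodic, with
$p_w(n)=n+1$. Hence $\A_w$ is simple and
$(n+1)(n+2)/2\le\dim W^n\le(2n+1)^2$. These are the simple algebras of
quadratic growth found in~\cite{nek:growth}.
\end{examp}

\end{document}
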